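# A short proof that the sublinearly Morse boundary embeds in the boundary of the curtain model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vest proved that, when $\kappa^4$ is sublinear, the $\kappa$-Morse boundary of a proper CAT(0) space embeds in the Gromov boundary of its curtain model. We give a short proof from the definitions and textbook CAT(0) geometry. It works under the weaker hypothesis $\int_0^\infty\kappa^{-3}=\infty$, which we show is optimal.

## 1. Introduction

Petyt, Spriano and Zalloum [PSZ] associate to a CAT(0) space $X$ a hyperbolic space $\widehat X$, its *curtain model*, building on work of Genevois [G] on cube complexes. Qing and Rafi [QR] associate to $X$ and a sublinear function $\kappa$ the *$\kappa$-Morse boundary* $\partial_\kappa X$. We use the conventions of [V], recalled in Section 2.

**Theorem 1.** *Let $X$ be a proper CAT(0) space. Suppose that $\kappa^4$ is sublinear or, more generally, that $\int_0^\infty\kappa(t)^{-3}\,dt=\infty$. Then the identity $X\to\widehat X$ extends to an $\operatorname{Isom}X$-equivariant injection $\varphi:\partial_\kappa X\to\partial\widehat X$. This map is continuous for the sublinearly Morse topology, and is a homeomorphism onto its image for the cone topology.*

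**Previous work.** For $\kappa^4$ sublinear, this is the main theorem of Vest [V, Theorem A]. Incerti-Medici and Zalloum [IMZ] had proved an analogue for cube complexes with a factor system. Vest's proof has three stages.

1. Morse rays are contracting [QR], and so satisfy a bounded geodesic image lemma [MQZ]. This yields separated curtains along the ray, which is therefore unbounded in $\widehat X$.
2. The bigon, backtracking and gluing lemmas of [PSZ] give injectivity and a coarse reverse triangle inequality in $\widehat X$.
3. Continuity is proved through an auxiliary curtain topology, and openness through a lemma on quasi-rulers in hyperbolic spaces [AIM].

The only other route I know replaces stages 2 and 3 by [PSZ, Theorem L], which embeds the boundary of a curtain model in the visual boundary. That route keeps stage 1 and moves the remaining work into the cited theorem.

**What is new.** The proof in Sections 3 and 4 invokes none of these results, and no step of it uses hyperbolicity. It rests on two observations.

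- A curtain avoiding a ball of radius $R$ can be pushed radially towards the ball, producing a detour of length less than $15R$. The Morse property then gives a contradiction directly, without passing through contraction (Lemma 1).
- Consequently, far enough along a Morse ray, each point is a coarse cut point for all the auxiliary metrics $d_L$ at once, with an error independent of $L$ (Lemma 3). This single estimate replaces stages 2 and 3.

The integral hypothesis is also new, as far as I know. It allows $\kappa(t)=(1+t)^{1/3}$, and it cannot be weakened.

**Theorem 2.** *If $\int_0^\infty\kappa(t)^{-3}\,dt<\infty$, then some proper CAT(0) space contains a $\kappa$-Morse ray that is bounded in its curtain model.*

The possibility of such rays was raised in [V, Example 4.4]. Theorem 2 is proved in Section 5 and is not needed for Theorem 1.

**Borrowed ideas.** Joining two points of a curtain by three segments, and deducing separation from a bottleneck, come from [PSZ]. Lemma 2 is a version of the count in [V, Proposition 3.5 and Lemma 4.9]. Trimming and concatenating chains is a technique of [G] and [PSZ]. Step 2 of Lemma 1 is a sublinear form of the recurrence of Morse geodesics [DMS, ADT]; compare the divergence results of [MQZ]. Everything we use of these ideas is proved below.

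## 2. Definitions

### CAT(0) geometry

Fix a proper CAT(0) space $(X,d)$ and a base point $o$. The following facts are in [BH, II.2 and II.8].

For a geodesic $\alpha$, let $p_\alpha(x)$ be the parameter of the point of $\alpha$ closest to $x$. The function $p_\alpha$ is 1-Lipschitz. It is constant on the segment from $x$ to that closest point, and this segment makes angles at least $\pi/2$ with $\alpha$.

If $a$ and $c$ are geodesics issuing from $o$, convexity of the distance to $c$ gives
$$d(a(s),c)\le \tfrac st\, d(a(t),c)\qquad(0<s\le t).\tag{1}$$

The space $\overline X=X\cup\partial X$ with the cone topology is metrizable, and $X$ is dense in it. A sequence $x_n$ converges to the endpoint of a ray $b$ from $o$ if and only if $d(b(s),[o,x_n])\to0$ for every $s$.

### The $\kappa$-Morse boundary

The function $\kappa:[0,\infty)\to[1,\infty)$ is nondecreasing and concave, hence subadditive, and $\kappa(t)/t\to0$. As in [QR], quasi-geodesics are continuous. A geodesic ray $b$ from $o$ is *$\kappa$-Morse* if there is a function $m_b$ such that
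$$d(z,b)\le m_b(q,Q)\,\kappa(d(o,z))$$
for every point $z$ of every $(q,Q)$-quasi-geodesic with endpoints on $b$.

As in [QR] and [V], each point of $\partial_\kappa X$ is represented by exactly one such ray. This identifies $\partial_\kappa X$ with an $\operatorname{Isom}X$-invariant subset of $\partial X$.

The *sublinearly Morse topology* is defined by neighbourhoods $U_\kappa(b,r)$, whose definition constrains all quasi-geodesic representatives of a point. We need only what it says about geodesics. For large $r$, if the ray $a$ from $o$ represents a point of $U_\kappa(b,r)$, then
$$d(a(r),b)\le m_b(1,0)\,\kappa(r).\tag{2}$$

### Curtains

A *curtain dual to $\alpha$* is a set $h=p_\alpha^{-1}[r,r+1]$, where $[r,r+1]$ lies in the interior of the domain of $\alpha$. Its *sides* $h^\pm$ are the open sets $\{p_\alpha<r\}$ and $\{p_\alpha>r+1\}$. It *separates* two sets if they lie in different sides. A connected set that misses $h$ lies in one side.

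A *chain* is a sequence of disjoint curtains in which $h_j$ separates $h_i$ from $h_k$ whenever $i<j<k$. We use three elementary facts.

**(F1)** *For any interval $J$, any two points of $p_\alpha^{-1}(J)$ are joined within that set by a path made of three geodesic segments.* Go to $\alpha$, along $\alpha$, and out again. In particular, these sets are connected.

**(F2)** *Disjoint curtains that each separate $x$ from $y$ form a chain when listed from $x$ to $y$.* Name the sides so that $x$ is always in the minus side. If $k\subset h^+$, the connected set $h\cup h^-$ misses $k$ and contains $x$, so it lies in $k^-$. The case $k\subset h^-$ is symmetric, so the sides are nested. (The same argument shows that it suffices to impose the chain condition on consecutive triples, as [V] does.)

**(F3)** *A set of diameter at most $D$ meets at most $D+2$ members of a chain.* A segment of length at most $D$ joins the first and last of these members. It crosses each intermediate one, and spends length at least 1 in each because projections are 1-Lipschitz.

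### The curtain model

For an integer $L\ge1$, two disjoint curtains are *$L$-separated* if every chain whose members all meet both of them has at most $L$ members. An *$L$-chain* is a chain of pairwise $L$-separated curtains. Put $d_L(x,x)=0$ and, for $x\ne y$,
$$d_L(x,y)=1+\max\{|c| : c\text{ is an $L$-chain whose members all separate $x$ from $y$}\}.$$
This is finite by (F3). It satisfies the triangle inequality because a third point lies in at most one member of a chain. The *curtain model* is
$$\widehat X=(X,\hat d),\qquad \hat d=\sum_{L\ge1}L^{-3}d_L .$$
Isometries of $X$ preserve $\hat d$. We write the Gromov products for $d_L$ and $\hat d$ as
$$(x|y)^L_z=\tfrac12\big(d_L(x,z)+d_L(y,z)-d_L(x,y)\big)\ge0,\qquad (x|y)_z=\sum_L L^{-3}(x|y)_z^L .$$

A *Gromov sequence* is one with $(x_i|x_j)_o\to\infty$. Two are equivalent if $(x_i|y_j)_o\to\infty$, and $\partial\widehat X$ is the set of classes. A neighbourhood basis at $\zeta\in\partial\widehat X$ is given by the sets
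$$U(\zeta,r)=\{\zeta' : \liminf_{i,j\to\infty}(x_i|y_j)_o\ge r\text{ for some }(x_i)\in\zeta',\ (y_j)\in\zeta\}.$$
The hyperbolicity of $\widehat X$ ([PSZ]; see [V, Theorem 4.3]) serves only to make these definitions meaningful.

## 3. Three lemmas

Fix a $\kappa$-Morse ray $b$ and write $p=p_b$. In this section $\kappa$ is any sublinear function as above. Balls are closed.

**Lemma 1 (bottlenecks).** *There is $C\ge1$ with the following property. Let $t\ge0$ and $R\ge C\kappa(t)$. If a curtain or geodesic segment $A$ meets both $\{p\le t\}$ and $\{p\ge t+2R\}$, then it meets the ball of radius $R$ about $b(t+R)$.*

*Proof.* Let $m=m_b(60,1)$. Choose $C\ge\max(1,16m)$ so large that $m\kappa(15R)\le R/16$ for all $R\ge C$. Put $u=b(t+R)$ and suppose that $A$ misses the ball.

*Step 1: a short detour.* Since $A$ is connected, it contains points $x,y$ with $p(x)=t$ and $p(y)=t+2R$. Join them in $A$ by three segments, using (F1). Add the segments $[b(t),x]$ and $[y,b(t+2R)]$, on which $|p-p(u)|=R$. This gives a path of five segments staying at distance at least $R$ from $u$.

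Split each segment at its point closest to $u$. We obtain vertices $v_0=b(t),v_1,\dots,v_{10}=b(t+2R)$. Unless $v_i=v_{i+1}$, the triangle $uv_iv_{i+1}$ has an angle at least $\pi/2$ at $v_i$ or $v_{i+1}$. Its comparison angle at $u$ is therefore at most $\pi/2$.

Let $w_i\in[u,v_i]$ be the point at distance $R$ from $u$. The CAT(0) inequality gives $d(w_i,w_{i+1})\le\sqrt2R<3R/2$. So the broken geodesic $w_0w_1\cdots w_{10}$ joins $b(t)$ to $b(t+2R)$, has length less than $15R$, and misses the ball $B$ of radius $R/4$ about $u$.

*Step 2: a quasi-geodesic detour.* Define the *cost* of a rectifiable path to be its length, with the part inside $B$ counted 60 times. Among unit-speed paths from $b(t)$ to $b(t+2R)$, choose $\gamma$ with cost within 1 of the infimum. By Step 1, we may also require its cost to be less than $15R$.

Replacing a subpath by a geodesic saves at most 1. Hence, for $s\le s'$,
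$$s'-s\le\operatorname{cost}(\gamma|_{[s,s']})\le 60\,d(\gamma(s),\gamma(s'))+1 .$$
So $\gamma$ is a $(60,1)$-quasi-geodesic.

By continuity, some point $z$ of $\gamma$ has $p(z)=t+R$, and so $d(z,b)=d(z,u)$. This distance exceeds $R/8$: otherwise $\gamma$ would spend length at least $R/4$ in $B$, at a cost of at least $15R$. Since $d(o,z)\le t+15R$, the Morse property gives
$$R/8<d(z,b)\le m\kappa(t)+m\kappa(15R)\le R/16+R/16,$$
a contradiction. ∎

**Lemma 2 (progress).** *If $L\ge4C\kappa(t)$, then $d_L(o,b(t))\ge t/L$.*

*Proof.* Put $R=L/4\ge1$. The curtains $h_j=p^{-1}[jL-1,jL]$, for integers $1\le j<t/L$, form a chain separating $o$ from $b(t)$. There are at least $t/L-1$ of them.

Let $i<j$. Since $L-1\ge2R$, Lemma 1 shows that every curtain meeting both $h_i$ and $h_j$ meets the ball of radius $R$ about $b(iL+R)$. By (F3), a chain of such curtains has at most $2R+2\le L$ members. So $(h_j)$ is an $L$-chain. ∎

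**Lemma 3 (cut points).** *Let $R\ge C\kappa(t)$. If $p(x)\le t-2R$ and $p(y)\ge t+2R$, then $(x|y)^L_{b(t)}\le 7R$ for every $L$.*

*Proof.* Let $u=b(t)$ and let $B$ be the ball of radius $2R$ about $u$. Take longest $L$-chains separating $x$ from $u$ and $u$ from $y$. Discard the members that meet $B$, and call the remaining chains $\mathcal H$ and $\mathcal K$. By (F3), each loses at most $4R+2\le6R$ members, so
$$|\mathcal H|\ge d_L(x,u)-7R,\qquad|\mathcal K|\ge d_L(u,y)-7R .$$

Each $h\in\mathcal H$ meets the path $[x,b(p(x))]\cup[b(p(x)),u]$ outside $B$, and hence meets $\{p\le t-2R\}$. It misses the ball of radius $R$ about $b(t-R)$, which lies in $B$. By Lemma 1, $h\subset\{p<t\}$. In the same way, each $k\in\mathcal K$ lies in $\{p>t\}$.

The sets $\{p\ge t\}$ and $\{p\le t\}$ are connected and contain $u$. So each $h\in\mathcal H$ separates $x$ from $\{p\ge t\}$, and each $k\in\mathcal K$ separates $\{p\le t\}$ from $y$. By (F2), $\mathcal H$ followed by $\mathcal K$ is a chain separating $x$ from $y$.

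Delete the last member $h_*$ of $\mathcal H$, if there is one. A curtain meeting both a remaining $h\in\mathcal H$ and some $k\in\mathcal K$ also meets $h_*$. As $h$ and $h_*$ are $L$-separated, so are $h$ and $k$. What remains is therefore an $L$-chain, and
$$d_L(x,y)\ge|\mathcal H|+|\mathcal K|\ge d_L(x,u)+d_L(u,y)-14R .\qquad∎$$

## 4. Proof of Theorem 1

Keep $b$, $p$ and $C$ as above, and let $\xi\in\partial X$ be the endpoint of $b$. We show that the condition "$p$ is large" describes closeness to the end of $b$ in both geometries.

**(A)** *For every $r$ there is $s$ such that $(x|y)_o\ge r$ whenever $p(x),p(y)\ge s$.*

We first claim that
$$(x|y)_o^L\ge t/L-4L\qquad\text{if }L\ge4C\kappa(t)\text{ and }p(x),p(y)\ge2t.\tag{3}$$
We may assume $t\ge L$, since otherwise the right side is negative. Put $u=b(t)$ and $R=L/4$. Apply Lemma 2, and apply Lemma 3 to the pairs $(o,x)$ and $(o,y)$:
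$$(x|y)^L_o=d_L(o,u)+(x|y)^L_u-(o|x)^L_u-(o|y)^L_u\ \ge\ t/L-14R .$$
This proves (3).

If $\kappa^4$ is sublinear, the single value $L=\lceil4C\kappa(t)\rceil$ gives $(x|y)_o\ge t/L^4-4$. This tends to infinity with $t$, which proves (A).

Under the integral hypothesis we sum over $L$ instead. Let $T_L\in[0,\infty]$ be the length of the interval $\{t\ge0:4C\kappa(t)\le L\}$. By (3) and Fatou's lemma,
$$\liminf_{p(x),\,p(y)\to\infty}(x|y)_o\ \ge\ \sum_L\frac{T_L}{L^4}-\sum_L\frac4{L^2}.$$
The right side is infinite, because
$$\sum_L\frac{T_L}{L^4}=\int_0^\infty\sum_{L\ge4C\kappa(t)}L^{-4}\,dt\ \ge\int_0^\infty\frac{dt}{3\,(5C\kappa(t))^3}=\infty .$$

**(B)** *For every $s\ge0$ there is $r$ such that $(x|y)_o\le r$ whenever $p(x)\le s$ and $p(y)\ge r$.*

Choose $t$ so large that $t-2R\ge s$, where $R=C\kappa(t)$. If $p(x)\le s$ and $p(y)\ge t+2R$, then Lemma 3 gives
$$(x|y)_o\le\hat d(o,b(t))+(x|y)_{b(t)}\le\hat d(o,b(t))+7R\sum_LL^{-3}.$$
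Take $r$ larger than both this bound and $t+2R$.

**(C)** *A sequence $x_n\in X$ converges to $\xi$ in $\overline X$ if and only if $p(x_n)\to\infty$.*

Suppose $p(x_n)\to\infty$. Fix $t\ge s>0$ and put $R=C\kappa(t)$. For large $n$, Lemma 1 shows that $[o,x_n]$ passes within $R$ of $b(t+R)$. By (1), it passes within $sC\kappa(t)/t$ of $b(s)$. Since $t$ can be arbitrarily large, $x_n\to\xi$.

Conversely, if $[o,x]$ passes within 1 of $b(s)$, then
$$s+d(b(s),x)-2\le d(o,x)\le p(x)+d(x,b).$$
Hence $p(x)\ge s-2$. This proves (C).

**The map.** By (A), $(b(n))$ is a Gromov sequence. Let $\varphi(\xi)$ be its class. If $p(x_n)\to\infty$, then $(x_n)$ represents $\varphi(\xi)$, again by (A). Otherwise $p$ is bounded on a subsequence, and (B) shows that $(x_n)$ does not represent $\varphi(\xi)$. Together with (C), this gives, for every $\xi\in\partial_\kappa X$:
$$\text{a sequence in $X$ represents }\varphi(\xi)\iff\text{it converges to $\xi$ in }\overline X.\tag{4}$$
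Thus $\varphi$ extends the identity. It is injective because limits in $\overline X$ are unique. It is equivariant because, for an isometry $g$, the sequence $(g\,b(n))$ represents both $g\varphi(\xi)$ and $\varphi(g\xi)$.

**The cone topology.** Let $N_s$ be the closure of $\{p\ge s\}$ in $\overline X$. By (C), every closed neighbourhood of $\xi$ contains some $N_s$. Also by (C), each set $\{p\ge s\}$ contains $V\cap X$ for some open $V\ni\xi$, and then $V\subset N_s$. So the sets $N_s$ form a neighbourhood basis at $\xi$. Let $\eta\in\partial_\kappa X$.

Given $r$, take $s$ from (A). If $\eta\in N_s$, then by (4) some sequence in $\{p\ge s\}$ represents $\varphi(\eta)$. Hence $\varphi(\eta)\in U(\varphi(\xi),r)$. So $\varphi$ is continuous.

Given $s$, take $r$ from (B). If $\varphi(\eta)\in U(\varphi(\xi),r+1)$, then by (4) there are sequences $x_i\to\eta$ and $y_j\to\xi$ with $(x_i|y_j)_o>r$ for all large $i,j$. As $p(y_j)\to\infty$, (B) forces $p(x_i)>s$ for large $i$. Hence $\eta\in N_s$. So $\varphi^{-1}$ is continuous on the image.

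**The sublinearly Morse topology.** Fix $s>0$. If $r$ is large and the ray $a$ represents a point of $U_\kappa(b,r)$, then (1) and (2) give
$$d(a(s),b(s))\le2\,d(a(s),b)\le 2s\,m_b(1,0)\,\kappa(r)/r .$$
This tends to 0 as $r\to\infty$. So every cone neighbourhood of $\xi$ contains some $U_\kappa(b,r)$, and $\varphi$ is continuous for this topology too. ∎

**Remark (other weights).** In [PSZ] the model is defined by $\sum\lambda_Ld_L$, for positive weights with finite second moment. The proof above needs only $\sum L\lambda_L<\infty$. It applies unchanged to such weights, provided that
$$\int_0^\infty\sum_{L\ge K\kappa(t)}\frac{\lambda_L}{L}\,dt=\infty\qquad\text{for every }K\ge1 .$$
For $\lambda_L=L^{-n}$ with $n>2$, this condition is $\int_0^\infty\kappa^{-n}=\infty$.

## 5. Sharpness: proof of Theorem 2

Suppose $\int_0^\infty\kappa^{-3}<\infty$, so that $\kappa$ is unbounded. After changing the value $\kappa(0)$ if necessary, we may assume that $\kappa$ is continuous. Put
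$$\Omega=\{(s,y):s\ge0,\ 0\le y\le\kappa(s)\},\qquad b(s)=(s,0),\qquad o=b(0).$$
Then $\Omega$ is a closed convex subset of $\mathbb R^2$.

Let $t_0=0$ and $t_{i+1}=t_i+\kappa(t_i)$. For each $i$, attach a Euclidean plane $F_i$ to $\Omega$ by identifying a segment of $F_i$ isometrically with $\sigma_i=b[t_i,t_{i+1}]$. Gluing CAT(0) spaces along complete convex subsets preserves the CAT(0) property [BH, II.11.1]. So the result $X$ is CAT(0), and $\Omega$ and the $F_i$ are convex in it. It is proper, because a bounded set meets only finitely many $F_i$.

**The ray $b$ is $\kappa$-Morse.** Let $z$ lie on a $(q,Q)$-quasi-geodesic with endpoints on $b$. If $z\in\Omega$, then $d(z,b)\le\kappa(d(o,z))$. If $z\in F_i$, then $z$ lies on a subpath with both endpoints in $\sigma_i$. Hence $d(z,b)\le q^2(\kappa(t_i)+Q)+Q$, while $d(o,z)\ge t_i$. As $\kappa\ge1$, this is a bound of the required form.

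**Each $F_i$ has $d_L$-diameter at most 3.** Let $h$ be a curtain, dual to $\alpha$, that separates two points of $F_i$. By continuity of $p_\alpha$, the set $h\cap F_i$ has nonempty interior in $F_i$. So it contains a point $z\notin\sigma_i\cup\alpha$. Let $v$ be the point of $\alpha$ closest to $z$.

Near $z$ the space $X$ coincides with $F_i$, so we can prolong $[v,z]$ by a straight ray in $F_i$. The result is a local geodesic, hence a geodesic. It makes angles at least $\pi/2$ with $\alpha$ at $v$, so all its points project to $v$. Thus $h$ contains a ray of $F_i$.

Among three such curtains, two contain rays whose directions are not opposite. Both directions have positive component along some oriented line $\ell\subset F_i$. Every curtain dual to $\ell$ and far enough along it meets both rays. So these two curtains are not $L$-separated. An $L$-chain separating two points of $F_i$ therefore has at most two members.

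**If $\kappa(s)\ge L+2$ and $s'>s$, then $d_L(b(s),b(s'))\le2L+10$.** The rectangle $[s,s']\times[0,L+2]$ lies in $\Omega$. Dual to its left edge there is a chain of $L+1$ curtains, each containing a horizontal segment across the rectangle.

Take an $L$-chain separating $b(s)$ from $b(s')$, and discard the members that meet a vertical edge. By (F3), there are at most $2(L+4)$ of these. Each remaining member separates the two vertical edges, so it meets all $L+1$ curtains above. Hence at most one member remains, which gives the bound.

**Conclusion.** Let $n_L$ be the number of indices $i$ with $\kappa(t_i)<3L$. Since $3L\ge L+2$, the last two estimates give
$$d_L(o,b(T))\le3n_L+2L+10\qquad\text{for all }T.$$
It remains to show that $\sum n_LL^{-3}$ is finite. We have
$$\sum_L\frac{n_L}{L^3}=\sum_i\ \sum_{L>\kappa(t_i)/3}L^{-3}=O\Big(\sum_i\kappa(t_i)^{-2}\Big).$$
For large $i$ we have $t_{i+1}\le2t_i$, so $\kappa\le2\kappa(t_i)$ on $[t_i,t_{i+1}]$. Therefore
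$$\kappa(t_i)^{-2}\le8\int_{t_i}^{t_{i+1}}\kappa(t)^{-3}\,dt .$$
The sum converges, and $b$ is bounded in $\widehat X$. ∎
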